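# Quantum simulation of an arbitrary curved spacetime by the interacting Bose-Hubbard model: from error bounds to Hawking radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bose-Hubbard model with a fixed number of atoms simulates the massless quantum Klein-Gordon field on any smooth spacetime with spacelike toroidal slices, in any dimension. All components of the metric are reproduced, and horizons and rotating flows are allowed. The result concerns the full interacting dynamics: multi-time correlation functions of densities and currents agree with the continuum ones to accuracy $\delta$ with $O(\delta^{-(d+3)})$ atoms in $d$ space dimensions. With a larger, still polynomial, number of atoms the simulation can start from the exact many-body ground state. As an application we derive the Planck spectrum of an analog black hole from the interacting Hamiltonian. We also show that the metric previously attributed to the Mott insulator belongs to a superfluid regime.

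## I. Introduction

Quantum field theory (QFT) in curved spacetime describes quantized matter on a classical gravitational background [1]. Its best-known predictions, cosmological particle creation and black hole radiation [2], are far too weak to be observed directly. Unruh's observation that sound in a moving fluid propagates on an effective metric [3] made it possible to look for them in the laboratory.

Bose-Einstein condensates are well suited to this purpose [4]. A position-dependent mass tensor gives them a wide class of effective metrics, restricted by the irrotational character of the flow [5], and synthetic gauge fields have been proposed as a further control [6]. Analog Hawking radiation [7] and cosmological pair creation [8] have both been reported.

In an optical lattice the atoms are described by the Bose-Hubbard model [9,10], whose fluctuations at large filling are commonly treated by a formal expansion in density and phase [11–14]. Bemani, Roknizadeh, and Naderi [15] used this expansion, together with a gradient expansion, to obtain an acoustic metric for the superfluid and a second metric for the Mott insulator. Noninteracting hopping models and spin chains have since been matched to fields on two-dimensional spacetimes [16,17]. The analog Hawking effect has been studied for linear lattice fields [18], by semiclassical simulation [19], and for gases that map onto free fermions [20,21].

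Rigorous results cover separate parts of the problem. Continuum limits with error estimates are known for free lattice fermions in $1+1$ dimensions [22]. The linearization of interacting boson dynamics is justified by mean-field theorems [23–25], whose general error bounds grow exponentially with time. A sound wave needs of order $L$ hopping times to cross $L$ sites, so such bounds would call for exponentially many atoms. Better time dependence has recently been proved for dispersing condensates [26] and for a homogeneous stationary one [27]. Neither setting contains a horizon, behind which the quadratic Hamiltonian is not positive.

In the present work we give a Bose-Hubbard Hamiltonian for every metric and bound the difference between its exact correlation functions and those of the continuum field. To our knowledge this is the first such bound for an interacting analog-gravity system. We first make the density-phase representation exact by extending the wave function to real occupation numbers. We then prove a stability estimate that is uniform in the lattice spacing and survives horizons, and we control the interaction and the discreteness of the atoms. This leads to the main result, Eq. (25). Finally, we treat the Mott insulator and derive the Hawking spectrum, Eq. (30).

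## II. Dynamics of the system

We set $\hbar=1$ and consider times $0\le t\le T$ on the unit torus in $d\ge1$ dimensions. Every smooth Lorentzian metric with spacelike slices $t=\text{const}$ can be written as

$$ds^2=-\alpha^2dt^2+\gamma_{ij}(dx^i-v^idt)(dx^j-v^jdt).\tag{1}$$

We impose no condition on the size or the curl of $\mathbf v$. With $\gamma=\det\gamma_{ij}$, $\lambda=\alpha/\sqrt\gamma$, and $w^{ij}=\alpha\sqrt\gamma\,\gamma^{ij}$, the Klein-Gordon equation $\Box\phi=0$ reads

$$\partial_t\phi=-\mathbf v\cdot\nabla\phi+\lambda\pi,\qquad \partial_t\pi=-\nabla\cdot(\mathbf v\pi)+\partial_i(w^{ij}\partial_j\phi).\tag{2}$$

Since the atom number will be fixed, we work in the sector $\int\pi=0$, where $\phi$ is defined up to a constant. Real classical data $u=(f,g)$ obey the same restrictions. They carry the conserved symplectic form $\sigma(u,u')=(f,g')-(g,f')$, where $(\cdot,\cdot)$ is the $L^2$ product, and the norms

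$$\|u\|_\beta^2=\sum_{\mathbf k\ne0}\left(|\mathbf k|^{2\beta}|f_{\mathbf k}|^2+|\mathbf k|^{2\beta-2}|g_{\mathbf k}|^2\right).\tag{3}$$

The smeared quantum field is $\Phi_t(u)=(f,\hat\pi(t))-(g,\hat\phi(t))$. Its initial state may be any centered Gaussian state with

$$\langle e^{i\Phi_0(u)}\rangle=e^{-Q(u)/2},\qquad Q(u)\le C\|u\|_{1/2}^2 .\tag{4}$$

This includes thermal states and the flat vacuum, for which $Q=\frac12\|u\|^2_{1/2}$. Let $S(t',t)$ be the propagator of Eq. (2). For smooth $u_1,\dots,u_\ell$ and arbitrary times $t_l\in[0,T]$, put $u_l^0=S(0,t_l)u_l$. The correlation functions to be simulated are

$$W=\Big\langle\prod_{l=1}^{\ell}e^{i\Phi_{t_l}(u_l)}\Big\rangle=\exp\Big[-\tfrac12Q\Big(\sum_lu^0_l\Big)-\tfrac i2\sum_{l<l'}\sigma(u_l^0,u_{l'}^0)\Big].\tag{5}$$

They determine both the statistics of the field and its commutators.

The simulator is a periodic cubic lattice of spacing $a=1/L$, with $L\ge3$ odd, holding $N=nL^d$ atoms, with $n$ an integer. On the lattice we use $(f,g)=a^d\sum_xf_xg_x$, the norms (3) with $|k_i|<\pi/a$, and the forward and backward difference quotients $\nabla_i^\pm$.

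Let $\rho>0$ solve $\partial_t\rho+\nabla\cdot(\rho\mathbf v)=0$ with $\rho=1$ at $t=0$. We denote by $\rho_x$ its average over the cell centered at site $x$, and by $j^i_x$ the average of $\rho v^i$ over the face between $x$ and $x+ae_i$. Define the real matrices

$$K=-\frac12\sum_\pm\sum_{ij}\nabla_i^\mp w^{ij}\nabla_j^\pm,\qquad (Af)_x=\frac1{2a}\sum_i\left(j^i_xf_{x+ae_i}-j^i_{x-ae_i}f_{x-ae_i}\right).\tag{6}$$

Here $K$ is symmetric and nonnegative, with $K1=0$. The matrix $A$ is antisymmetric, and the divergence theorem gives the exact identity $(A1)_x=-\dot\rho_x/2$.

With $n_x=n\rho_x$ and a free parameter $0<s\le1$, we take

$$\hat H(t)=\sum_{xy}\frac{(saK-iA)_{xy}}{\sqrt{\rho_x\rho_y}}\,\hat b_x^\dagger\hat b_y+\frac12\sum_xU_x(\hat n_x-n_x)^2,\qquad U_x=\frac{\lambda(t,x)}{2ans}.\tag{7}$$

Up to a constant, this is a Bose-Hubbard Hamiltonian with on-site repulsion, a local chemical potential, and complex tunneling amplitudes. Tunneling connects nearest neighbors and, if $\gamma_{ij}$ is not diagonal, also sites separated by $a(e_i-e_j)$. The parameter $s$ sets the healing length in lattice units.

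For a uniform chain with tunneling amplitude $Je^{i\vartheta}$, Eq. (7) gives $v=2aJ\sin\vartheta$ and the sound speed $c^2=\lambda w=2a^2nUJ\cos\vartheta$. These are the known lattice relations [28], and they reduce to those of Ref. [15] for small $\vartheta$.

Throughout, $C$ denotes constants independent of $a$, $n$, $s$, and $T$. They may depend on $d$, the test functions, the constant in Eq. (4), and the suprema of finitely many derivatives of $\alpha^{\pm1}$, $\gamma_{ij}$, $\gamma^{ij}$, $\mathbf v$, and $\rho^{\pm1}$. We write $C_T$ for constants of the form $Ce^{CT}$.

## III. Density-phase representation and the effective metric

An $N$-atom state is a function of the occupation numbers $m_x\in\{0,1,\dots\}$ with $\sum_xm_x=N$. There is no phase operator on this space, so we consider functions $F(m)$ on the whole real hyperplane $\sum_xm_x=N$. We normalize the measure so that a cell of the integer lattice in this hyperplane has unit volume. Differences of the phases $\theta_x=-i\partial/\partial m_x$ are now well defined. We introduce

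$$\epsilon=(ns)^{-1/2},\qquad q_x=\epsilon(m_x-n_x),\qquad p_x=\theta_x/\epsilon,\qquad r_x=\frac{sq_x}{2\rho_x},\tag{8}$$

and $p_{xy}=p_y-p_x$. The operator $\hat b_x^\dagger\hat b_y/\sqrt{n_xn_y}$ is extended to such functions by

$$X_{xy}=(1+2\epsilon r_x)_+^{1/2}\,e^{i\epsilon p_{xy}}\,(1+2\epsilon r_y)_+^{1/2},\tag{9}$$

where the subscript denotes the positive part.

Let $\mathcal S$ restrict a function to the physical points. The exponential in Eq. (9) moves one atom between $x$ and $y$, and the prefactor vanishes whenever this would lead from a physical point to an unphysical one. Consequently $\mathcal S\hat HF=\hat H\mathcal SF$ holds exactly.

Expanding in $\epsilon$ at fixed $q$ and $p$, we have

$$X_{xy}=1+\epsilon(r_x+r_y+ip_{xy})+\epsilon^2\Big[i(r_xp_{xy}+p_{xy}r_y)-\tfrac12(r_x-r_y)^2-\tfrac12p_{xy}^2\Big]+\cdots.\tag{10}$$

We insert this in Eq. (7) and use $K1=0$ and $A1=-\dot\rho/2$. The zeroth order vanishes, and

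$$\hat H=\sum_x\dot n_x\theta_x+\hat H_2+\hat V_3+\hat V_4 ,\tag{11}$$

where $\hat V_3$ is the cubic term and $\hat V_4$ is the exact remainder. The first term translates $F$ along $n_x(t)$, so it disappears when $F$ is regarded as a function of $q$.

Define canonical fields by $q_x=\sqrt{2a^{d+1}}\,\hat\pi_x$ and $p_x=-\sqrt{a^{d-1}/2}\,\hat\phi_x$. Up to a real constant, which we keep in $\hat H_2$, and with the last term symmetrized,

$$\hat H_2=\tfrac12(\hat\phi,K\hat\phi)+\tfrac12(\hat\pi,M\hat\pi)-(\hat\pi,D\hat\phi),\tag{12}$$

where

$$M=\lambda+s^2a^2\rho^{-1}K\rho^{-1},\qquad (Df)_x=\frac1{2\rho_x}\sum_i\left(j_x^i\nabla_i^+f+j^i_{x-ae_i}\nabla_i^-f\right)_x .$$

Equivalently, $D=\rho^{-1}(A+\dot\rho/2)$. The equations of motion generated by $\hat H_2$ are

$$\dot f=-Df+Mg,\qquad \dot g=D^{\mathsf T}g-Kf .\tag{13}$$

They are a discretization of Eq. (2), and the second term of $M$ is the quantum pressure. We denote their propagator by $S_a(t',t)$.

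### A. Superfluid phase

The parameter that will control the interaction is

$$\eta=\zeta\,\epsilon\,a^{-(d+2)/2},$$

where $\zeta=1$ if $\mathbf v\equiv0$ and $\zeta=1/s$ otherwise. We may assume that $C_T\eta\le1$ for any given $C_T$, because the final estimate is trivial otherwise.

We begin with the stability of Eq. (13). In a supersonic region $\hat H_2$ is indefinite, so we use instead $\mathcal E=(f,Kf)+(g,Mg)$, which is uniformly equivalent to $\|u\|_1^2$. The terms containing both $K$ and $M$ cancel in its derivative, leaving

$$\dot{\mathcal E}=(f,\dot Kf)+(g,\dot Mg)+\big(g,(MD^{\mathsf T}+DM)g\big)-\sum_\pm\sum_{ij}(w^{ij}\nabla_j^\pm f,\nabla_i^\pm Df).\tag{14}$$

The first two terms are at most $C\mathcal E$. For the others, note that $aA$, $aD$, $M$, $w^{ij}$, and $\rho^{-1}$ are finite sums of lattice translations $\tau_e$ of bounded range, with uniformly bounded and Lipschitz coefficients. Any two of them have a commutator of norm $O(a)$, since

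$$[h\tau_e,h'\tau_{e'}]=\big(h\,h'(\cdot+ae)-h'\,h(\cdot+ae')\big)\tau_{e+e'}.$$

It follows that $D+D^{\mathsf T}=[\rho^{-1},A]+\dot\rho/\rho$ is bounded. So are $MD^{\mathsf T}+DM=M(D+D^{\mathsf T})+[D,M]$ and, likewise, $w^{ij}D+D^{\mathsf T}w^{ij}$. This settles the third term.

In the last term we commute $\nabla_i^\pm$ through $D$. The commutator is a first-order difference operator with bounded coefficients, so it contributes at most $C\mathcal E$. By the symmetry of $w^{ij}$, what remains is

$$-\tfrac12\sum_\pm\sum_{ij}\big(\nabla_j^\pm f,(w^{ij}D+D^{\mathsf T}w^{ij})\nabla_i^\pm f\big),$$

which is also at most $C\mathcal E$ in modulus. Thus $|\dot{\mathcal E}|\le C\mathcal E$, and $S_a$ is bounded by $C_T$ in $\|\cdot\|_1$.

The norm $\|\cdot\|_0$ is dual to $\|\cdot\|_1$ under the conserved form $\sigma$, so the same bound holds there. An operator bounded for two $\ell^2$ weights is bounded for their geometric mean [29]. We obtain

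$$\|S_a(t',t)u\|_\beta\le C_T\|u\|_\beta,\qquad\beta=\tfrac12,\,1.\tag{15}$$

Convergence now follows by the usual combination of stability and consistency [30]. Let $u^a$ denote the cell averages of smooth data $u$. The standard energy estimates for Eq. (2) bound any fixed number of derivatives of $S(t',t)u$ by $C_T$. The operators $K$, $D$, $D^{\mathsf T}$, and $M$, and cell averaging itself, are even under $a\to-a$. By Taylor's formula, the averaged solution therefore satisfies Eq. (13) up to a residual of $\|\cdot\|_1$ norm at most $C_Ta^2$. Equation (15) then gives

$$\|S_a(t',t)u^a-(S(t',t)u)^a\|_1\le C_Ta^2 .\tag{16}$$

Next we specify the initial state. Let $\Omega$ be a centered Gaussian state of the lattice fields whose variance $Q_a$ satisfies

$$Q_a(u)\le C\|u\|^2_{1/2},\qquad |Q_a(u^a)-Q(u)|\le Ca^2\|u\|^2_{\beta_0},\tag{17}$$

for some fixed $\beta_0$. Here the first condition refers to lattice data and the second to smooth data. Such a state always exists: one may evaluate $Q$ on the trigonometric interpolation of the lattice data, which preserves $\sigma$ and the norms. If the state is mixed we purify it, so that $\Omega(m)$ takes values in an auxiliary space on which nothing acts. The atoms start in $\mathcal S\Omega/\|\mathcal S\Omega\|$.

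Under $\hat H_2$, the correlation functions are given by Eq. (5) with $Q_a$ and $S_a$ in place of $Q$ and $S$. By Eqs. (15)–(17), and since $\sigma(u^a,u'^a)=\sigma(u,u')+O(a^2)$, they differ from $W$ by at most $C_Ta^2$.

It remains to compare $\hat H_2$ with $\hat H$. Below, $F$ is any vector obtained from $\Omega$ by quadratic evolutions and by the Weyl operators of Eq. (5), or fractional powers of them. It is Gaussian, and by Eq. (15) the mean and the standard deviation of a lattice field $\Phi(u)$ in $F$ are at most $C_T\|u\|_{1/2}$.

We call $q_x$ and $p_{xy}$, for sites joined by tunneling, the *local variables* $R_\mu$. A real combination $\sum_\mu c_\mu R_\mu$ is a field $\Phi(u)$ with $\|u\|_{1/2}\le C|c|$, where $|c|$ is the Euclidean norm. Indeed:

- For the $q_x$ one has $f=\sqrt2\,a^{(1-d)/2}c$ and $\sum|\mathbf k||f_{\mathbf k}|^2\le Ca^{-1}(f,f)\le C|c|^2$.
- For the $p_{xy}$ with a given direction $y-x$, one has $|g_{\mathbf k}|\le Ca^{(1-d)/2}|\mathbf k||c_{\mathbf k}|$ and $\sum|g_{\mathbf k}|^2/|\mathbf k|\le Ca^{-d}(c,c)=C|c|^2$.

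The matrix $\Gamma_{\mu\nu}=\langle R_\mu R_\nu\rangle-\langle R_\mu\rangle\langle R_\nu\rangle$ is positive, so $\Gamma\le2\operatorname{Re}\Gamma$. In operator norm we therefore have

$$\|\Gamma\|\le C_T,\qquad\sum_\mu\langle R_\mu\rangle^2\le C_T .\tag{18}$$

We must also pass from integrals over $m$ to sums over integer points. Let $\langle\cdot,\cdot\rangle_{\mathbb Z}$ be the scalar product on the full integer lattice of the hyperplane, or on any translate of it. Poisson summation gives

$$\big|\langle F_1,F_2\rangle_{\mathbb Z}-\langle F_1,F_2\rangle\big|\le\sum_{z\ne0}\big|\langle F_1,e^{iZ}F_2\rangle\big|,\qquad Z=2\pi\sum_xz_xm_x ,\tag{19}$$

where $z$ runs over integer vectors modulo constant ones.

Choose the representative whose mean $\bar z$ lies in $[-\frac12,\frac12]$. Then $z'=z-\bar z$ satisfies $|z'|\ge|z|/2$. The operator $z'\cdot p$ is a field with $\|u\|_{1/2}^2\le|z'|^2/a$, and $[Z,z'\cdot\theta]=2\pi i|z'|^2$. The uncertainty relation therefore yields

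$$\operatorname{Var}Z\ge\frac{a|z|^2}{C_T\epsilon^2}\ge4b|z|^2,\qquad b=\frac{L^{d+1}}{C_T\eta^2}.\tag{20}$$

Let $P$ and $P'$ be monomials of bounded degree in the local variables. By Wick's theorem, $\langle P'F,e^{iZ}PF\rangle$ equals $\langle e^{iZ}\rangle$ times a polynomial in means and contractions. A contraction with $Z$ is at most $C_T(\operatorname{Var}Z)^{1/2}$, so the whole expression is at most $C_Te^{-\operatorname{Var}Z/4}$. Moreover,

$$\sum_{z\neq0}e^{-b|z|^2}\le(1+3e^{-b})^{L^d}-1\le6L^de^{-b}\le12L^d/b^2 .$$

Hence

$$\big|\langle P'F,PF\rangle_{\mathbb Z}-\langle P'F,PF\rangle\big|\le C_T\eta^2a^d .\tag{21}$$

The same estimate holds for the overlap of $F$ with $e^{i\Phi(u)}F$ when $\|u\|_{1/2}\le C_T$. In that case each term of Eq. (19) equals $e^{-\operatorname{Var}(Z+\Phi)/2}$, which is at most $e^{-\operatorname{Var}Z/4}$ by Eq. (20).

At an unphysical point some $|2\epsilon r_x|$ exceeds one. The total weight of these points is thus at most $\sum_x\|2\epsilon r_xF\|^2_{\mathbb Z}\le C_TL^d\epsilon^2\le C_T\eta^2$. So $\mathcal S$ preserves these overlaps, and in particular the norm of $F$, up to $C_T\eta^2$.

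We can now bound the interaction. Equation (7) contains $O(L^d)$ operators $X_{xy}$, each with a coefficient of at most $C\zeta/(a\epsilon^2)$. For $x\ne y$,

$$(X_{xy}F)(m)=\big[(1+2\epsilon r_x)_+(1+2\epsilon r_y+\epsilon^2s/\rho_y)_+\big]^{1/2}F(m'),$$

where $m'$ is $m$ with one atom moved from $x$ to $y$. The function $(1+t)_+^{1/2}$ differs from its cubic Taylor polynomial by at most $Ct^4$ for all real $t$. We use this for the prefactor, and for $X_{xx}$, and we use Taylor's formula with integral remainder for $F(m')$.

The fourth-order remainder is then bounded pointwise by $C\epsilon^4$ times finitely many terms $|PF|$, evaluated at $m$ or averaged over the segment from $m$ to $m'$. Equations (18) and (21) give

$$\|\mathcal S\hat V_4F\|\le C_TL^d\zeta\epsilon^2/a\le C_T\eta .$$

For $\hat V_3$ we exploit cancellations between sites. It consists of finitely many sums over $x$ of products of three local variables, with coefficients of at most $C\zeta\epsilon/a$. We expand $\|\hat V_3F\|^2$ by Wick's theorem.

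A term with $k\ge1$ contractions between the two factors has the form $\sum_{xy}c'_xc''_y\prod_{l=1}^k\Gamma^{(l)}_{xy}$. Here the $\Gamma^{(l)}$ are submatrices of $\Gamma$, and $|c'_x|,|c''_y|\le C_T\zeta\epsilon/a$. The norm of an entrywise product of matrices is at most the product of their norms [31]. Such a term is therefore at most $C_TL^d(\zeta\epsilon/a)^2=C_T\eta^2$.

The other terms add up to $|\langle\hat V_3\rangle|^2$. Since the degree is odd, every term of $\langle\hat V_3\rangle$ contains a mean $\langle R_\mu\rangle$. The Cauchy-Schwarz inequality and Eq. (18) give $|\langle\hat V_3\rangle|\le C_TL^{d/2}\zeta\epsilon/a=C_T\eta$.

By Eq. (21), replacing the integral by the sum changes $\|\hat V_3F\|^2$ by at most $C_T(L^d\zeta\epsilon/a)^2\eta^2a^d=C_T\eta^4$. Altogether,

$$\|\mathcal S(\hat V_3+\hat V_4)F\|\le C_T\eta .\tag{22}$$

If $F_t$ evolves under $\hat H_2$ and $\mathcal U$ is the exact Bose-Hubbard propagator, Duhamel's formula now gives

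$$\|\mathcal U(t',t)\mathcal SF_t-\mathcal SF_{t'}\|\le C_T\eta .\tag{23}$$

Finally, we express the field through densities and currents. Write the test data as $u=(f,\nabla\cdot\mathbf G)$, which is always possible since $\int g=0$, and define

$$\hat O(u)=\epsilon\sqrt{\frac{a^{d-1}}2}\sum_xf(x)(\hat n_x-n_x)-\frac{\sqrt{2a^{d-1}}}{\epsilon}\sum_{x,i}G^i\big(x+\tfrac a2e_i\big)\frac{\hat b_x^\dagger\hat b_{x+ae_i}-\text{h.c.}}{2i\sqrt{n_xn_{x+ae_i}}}.\tag{24}$$

By Eq. (10), the linear part of $\hat O$ is a lattice field $\Phi(\tilde u)$ with $\|\tilde u-u^a\|_1\le Ca^2$. The second-order Taylor remainder, estimated as above, has norm at most $C_T\epsilon a^{-(d+1)/2}\le C_T\eta$ on $F$. Duhamel's formula therefore also gives $\|e^{i\hat O}\mathcal SF-\mathcal Se^{i\Phi(\tilde u)}F\|\le C_T\eta$.

In a product of Heisenberg operators $e^{i\hat O_{t_l}(u_l)}$ we now replace the exact propagators and exponentials by the Gaussian ones, one at a time from the right. There are $2\ell+1$ replacements, each costing $C_T\eta$. The resulting overlap is preserved by $\mathcal S$, as shown after Eq. (21). We have proved the main result.

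*For every metric (1), every state (4), all smooth test data, and all $t_1,\dots,t_\ell\in[0,T]$, the exact $N$-atom dynamics of Eq. (7), started in the normalized state $\mathcal S\Omega$, satisfies*

$$\Big|\Big\langle\prod_{l=1}^\ell e^{i\hat O_{t_l}(u_l)}\Big\rangle_{\rm BH}-W\Big|\le Ce^{CT}\left(a^2+\frac{\zeta}{\sqrt{ns}\;a^{(d+2)/2}}\right).\tag{25}$$

For $s=1$ and $n=L^{d+6}$ the error is $C_Ta^2$. At fixed $T$, an accuracy $\delta$ thus requires only $N=O(\delta^{-(d+3)})$ atoms.

The preparation of $\mathcal S\Omega$ can be dispensed with when the spacetime starts flat, that is, when $\alpha=1$, $\gamma_{ij}=\delta_{ij}$, and $\mathbf v=0$ at $t=0$. Then $\hat H(0)$ is the ordinary homogeneous Bose-Hubbard Hamiltonian. Let $\Omega$ be the ground state of $\hat H_2(0)$, with energy $E_0$. Its variance is

$$Q_a(u)=\tfrac12\sum_{\mathbf k\neq0}\Big(\sqrt{K_{\mathbf k}/M_{\mathbf k}}\,|f_{\mathbf k}|^2+\sqrt{M_{\mathbf k}/K_{\mathbf k}}\,|g_{\mathbf k}|^2\Big),$$

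where $K_{\mathbf k}=4a^{-2}\sum_i\sin^2(k_ia/2)$ and $M_{\mathbf k}=1+s^2a^2K_{\mathbf k}$. This satisfies Eq. (17) for the flat vacuum. The gap of $\hat H_2(0)$ is at least $2L\sin(\pi/L)>5$.

We show that the gap survives the interaction, using localization as in the semiclassical analysis of a potential well [32] (see Ref. [33] for the mean-field Bose gas). In this argument only, $O(\cdot)$ may hide powers of $L$. With $\theta_{xy}=\theta_y-\theta_x$,

$$\langle\Psi,\hat H(0)\Psi\rangle=\frac1a\sum_{\langle xy\rangle}\|B_{xy}\Psi\|^2+\frac1{4a}\sum_x\|q_x\Psi\|^2,\qquad B_{xy}=\frac{(1+\epsilon sq_x)_+^{1/2}-e^{i\theta_{xy}}(1+\epsilon sq_y)_+^{1/2}}{\epsilon}.\tag{26}$$

The form of $\hat H_2(0)$ is the same expression with $B^0_{xy}=-ip_{xy}+s(q_x-q_y)/2$. We extend physical states by zero to all integer points. By Fourier series they are then also functions on the torus of relative phases, where $q_x=i\epsilon\,\partial/\partial\theta_x$.

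Let $\Psi$ be normalized, with energy at most $E_0+4=O(1)$. Equation (26) gives $\|q_x\Psi\|=O(1)$. Since $|(1+t)_+^{1/2}-1|\le|t|$, it also gives $\|(1-e^{i\theta_{xy}})\Psi\|=O(\epsilon)$.

Take a smooth cutoff $0\le\chi\le1$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. With $\theta_{xy}\in(-\pi,\pi]$, set

$$\chi_1=\prod_x\chi(\epsilon^{1/2}q_x),\qquad\chi_2=\prod_{\langle xy\rangle}\chi(\epsilon^{-1/2}\theta_{xy}),\qquad\Psi'=\chi_2\chi_1\Psi .$$

Chebyshev's inequality gives $\|\Psi'-\Psi\|=O(\epsilon^{1/2})$. For $\epsilon^{1/2}<1/L$ the phases on the support of $\chi_2$ have no winding around any loop. They lift uniquely to real values modulo a constant, so $\Psi'$ is also a trial vector for $\hat H_2(0)$. We turn $B_{xy}$ into $B^0_{xy}$ in four steps, each of which costs $O(\epsilon^{1/2})$ in norm.

1. We commute $\chi_1$ through $B_{xy}$. Moving one atom changes $\chi_1$ by $O(\epsilon^{3/2})$.
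2. We linearize the square roots on the support of $\chi_1$. The error is at most $C\epsilon q^2\le C\epsilon^{1/2}|q|$.
3. We commute $\chi_2$ through the $q_x$, using $[q_x,\chi_2]=O(\epsilon^{1/2})$.
4. On the support of $\chi_2$ we replace $(1-e^{i\theta_{xy}})/\epsilon$ by $-ip_{xy}$, and $e^{i\theta_{xy}}q_y$ by $q_y$. The relative errors are $O(\epsilon^{1/2})$.

Hence $\langle\Psi',\hat H_2(0)\Psi'\rangle\le E_0+4+O(\epsilon^{1/2})$. The map $\Psi\mapsto\Psi'$ is linear. If $\hat H(0)$ had two eigenvalues not exceeding $E_0+4$, the min-max principle would contradict the gap of $\hat H_2(0)$ as soon as $\epsilon\le a^{\nu}$, for a large enough $\nu=\nu(d)$.

On the other hand, $\|(\hat H(0)-E_0)\mathcal S\Omega\|\le C\eta$ by Eq. (22). The component of $\mathcal S\Omega$ orthogonal to the true ground state therefore has norm at most $C\eta$. This proves the following.

*If the spacetime starts flat and $\epsilon\le a^{\nu(d)}$, then Eq. (25) holds with the atoms initially in the exact $N$-atom ground state of $\hat H(0)$ and the field initially in its vacuum.*

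### B. Mott insulator phase

In Ref. [15] a massless wave equation with $c^2=2a^2nUJ$ was obtained for the density at $U\gg J$ and $n\gg1$, and was attributed to the Mott insulator. These two inequalities allow two different regimes, which are distinguished by $nJ/U$.

For the homogeneous lattice, Eq. (7) has $J=s/a$ and

$$U/J=\frac{\epsilon^2}{2s},\qquad nJ/U=2\epsilon^{-4}.$$

When $\mathbf v\equiv0$, Eq. (25) is uniform in $s$ at fixed $\epsilon$. Taking $s$ small makes $U/J$ arbitrarily large while the bound is unchanged. Thus the wave equation of Ref. [15] does hold for $U\gg J$, provided that $nJ/U\gg L^{2d+4}$. In this regime, however, neighboring sites are phase coherent, since $\langle X_{xy}\rangle\to1$, and the system is a superfluid.

Now let $J$ and $U$ be independent, with $nJ/U\le L^{-d}/(32d)$. The interaction term has the unique ground state $\prod_x|n\rangle$ and gap $U$. The tunneling term has norm at most $2dJN\le U/16$. The gap of $\hat H$ is therefore at least $7U/8$, whereas $c^2K_{\mathbf k}\le8dnJU\le U^2/4$.

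By the Perron-Frobenius theorem, the ground state $\Psi_0$ is strictly positive and translation invariant. For $\mathbf k\ne0$, the density mode $\hat n_{\mathbf k}\Psi_0$ is thus nonzero and orthogonal to $\Psi_0$. The spectral theorem gives

$$\big\|(\partial_t^2+c^2K_{\mathbf k})\hat n_{\mathbf k}(t)\Psi_0\big\|\ge\tfrac12U^2\|\hat n_{\mathbf k}\Psi_0\|.\tag{27}$$

The residual is at least twice the term $c^2K_{\mathbf k}$ that it should cancel, so the wave equation fails at every wave number. This is an elementary form of the known Mott gap [10].

### C. Realization of various metrics

Our first example is the Friedmann-Lemaître-Robertson-Walker metric, with $\alpha=1$, $\mathbf v=0$, and $\gamma_{ij}=R^2(t)\delta_{ij}$. Equation (7) prescribes

$$J=sR^{d-2}/a,\qquad U=R^{-d}/(2ans).$$

Both couplings must in general be modulated. The choice $J\propto e^{-Ht}$ at fixed $U$ [15] gives, in three dimensions, $R\propto e^{-Ht/4}$ and $\alpha\propto R^3$. This has the intended light cones, but it is a contracting universe.

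The second example consists of metrics with off-diagonal components. For a gravitational wave, $\gamma_{ij}=\delta_{ij}+h_{ij}$ with $h$ traceless, one has $w^{ij}=\delta_{ij}-h_{ij}+O(h^2)$. The $+$ polarization is an anisotropy of the nearest-neighbor tunneling, and the $\times$ polarization requires the diagonal tunneling. The Kerr metric in Kerr-Schild coordinates also has the form (1). Any compact region away from the singularity, including the ergoregion and the horizon, can be embedded in the torus by interpolating $\alpha$, $\gamma_{ij}$, and $\mathbf v$ to their flat values outside it.

The third example is the formation of a black hole on a ring. We take $d=1$, $s=1$, and

$$ds^2=-c^2(t,x)\,dt^2+\big(dx-v(t)\,dt\big)^2,$$

so that $\lambda=w=c$ and $\rho=1$. At $t=0$ we have $c=1$ and $v=0$, and the atoms are in their exact ground state. For $t\ge1$ we set $v=-1$ and $c=c(x)$, with $c(0)=1$, $c'(0)=\kappa>0$, and $c>1$ on $(0,x_1]$. The point $x=0$ is then a horizon with surface gravity $\kappa$. All derivatives of the coefficients are bounded uniformly in time, so $C$ in Eq. (25) does not depend on $T$.

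Outside the horizon we introduce the coordinate $\tau(x)=\int_{x_1}^xdx'/(c-1)$. At time $T$ we measure the outgoing field $\int f\,(\hat\pi-\partial_x\hat\phi)\,dx$, with $f(x)=\varphi(\tau(x))$ for a real $\varphi\in C_c^\infty(-\infty,0)$. The corresponding atomic observable is Eq. (24) with $G=-f$.

The continuum calculation follows the classic argument [2,34]. By Eq. (2), the density $\hat\pi-\partial_x\hat\phi$ is conserved along the flow $\dot x=v+c$. The observable therefore equals the same expression at $t=0$, with $f$ replaced by its pullback $f_0$. Its vacuum variance is

$$Q=\sum_k|k|\,|f_{0,k}|^2=\frac1{2\pi}\iint\frac{\pi^2\,[f_0(x)-f_0(x')]^2}{\sin^2\pi(x-x')}\,dx\,dx' .\tag{28}$$

The function $Y=e^{\kappa\tau}$ extends smoothly through $x=0$ with nonzero derivative. For $t\ge1$ the flow multiplies it by $e^{\kappa(t-1)}$. Pulling it back from $t=1$ to $t=0$ gives a fixed smooth coordinate, again called $Y$, near the initial position of the horizon ray. In this coordinate $f_0=\tilde\varphi(e^{\kappa(T-1)}Y)$, where $\tilde\varphi(Y)=\varphi(\kappa^{-1}\ln Y)$ for $Y>0$ and $\tilde\varphi=0$ otherwise.

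On the coordinate patch, the kernel of Eq. (28) differs from $dY\,dY'/(Y-Y')^2$ by a bounded density. The support of $f_0$ has length $O(e^{-\kappa T})$. Changing the kernel, and extending the integrals to the whole line, therefore costs $O(e^{-\kappa T})$. By scale invariance, $Q=Q_H+O(e^{-\kappa T})$ with

$$Q_H=\frac1{2\pi}\iint_{\mathbb R^2}\frac{[\tilde\varphi(Y)-\tilde\varphi(Y')]^2}{(Y-Y')^2}\,dY\,dY'=\frac1{2\pi}\iint\frac{\kappa^2[\varphi(\tau)-\varphi(\tau')]^2}{4\sinh^2[\kappa(\tau-\tau')/2]}\,d\tau\,d\tau'+\frac\kappa\pi\int\varphi^2d\tau .$$

The last term comes from pairs of points on opposite sides of the horizon. We take the Fourier transform $\hat\varphi(\omega)=\int\varphi\,e^{i\omega\tau}d\tau$ and use

$$\int_{-\infty}^\infty\frac{\sin^2\beta z}{\sinh^2z}\,dz=\pi\beta\coth\pi\beta-1 .$$

This gives

$$Q_H=\int_0^\infty\frac{\omega\,d\omega}{\pi}\left(1+\frac2{e^{2\pi\omega/\kappa}-1}\right)|\hat\varphi(\omega)|^2 ,\tag{29}$$

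which is the variance of outgoing radiation at the Hawking temperature $\kappa/2\pi$.

We now choose $n$ to be a fixed power of $L$, large enough that $\eta\le a^2$ and $\epsilon\le a^{\nu}$. The total error is then at most $Ce^{C_1T}a^2+Ce^{-\kappa T}$, for a constant $C_1$. At the time $T=2\ln L/(C_1+\kappa)$ we obtain

$$\Big|\big\langle e^{i\hat O_T}\big\rangle_{\rm BH}-e^{-Q_H/2}\Big|\le C\,L^{-2\kappa/(C_1+\kappa)} .\tag{30}$$

Since $\varphi$ may be multiplied by any real number, the whole probability distribution of the measured observable converges to the thermal one.

## IV. Conclusions

In summary, we have shown that the interacting Bose-Hubbard model reproduces the massless quantum scalar field on an arbitrary metric of the form (1), with an explicit error and a polynomial number of atoms. The simulation involves only densities and currents at fixed atom number, and it can start from the exact ground state. It yields the Planck spectrum of an analog black hole without linearizing the many-body dynamics. The effective metric persists for $U\gg J$ when $nJ/U$ is large enough, but the massless wave equation fails deep in the Mott insulator.

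The construction assumes site-resolved control of the couplings and a filling that grows with the lattice size, and we do not claim that the exponents are optimal. The bound is useful for times up to order $\ln L$, so it does not address Hawking quanta whose precursors are shorter than the lattice spacing. Extending it to those times, and to fixed $nJ/U$, remains open.
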